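\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[Hereditarily hypercyclic subspaces for arbitrary sequences]{Hereditarily hypercyclic subspaces for arbitrary sequences of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A16; Secondary 46A04, 46B03}
\keywords{Hypercyclic subspaces; Fr\'echet spaces; Distortion}

\begin{abstract}
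Menet characterized the sequences of operators $T_n:X\to Y$ between Fr\'echet spaces all of whose subsequences possess a hypercyclic subspace, assuming that $X$ has a continuous norm and that $(T_n)$ satisfies the Hypercyclicity Criterion. We obtain a characterization with no assumption on $X$ or on $(T_n)$. We then determine the separable spaces $X$ on which, under the Hypercyclicity Criterion, Menet's condition can be applied to a single sequence. They include the Montel spaces, $c_0$ and $\ell_1$, but not $\ell_2$. Finally, we show that the classical Criterion $M_0$ is necessary for hereditarily hypercyclic subspaces on Montel spaces with a continuous norm, and that it is not necessary on $\ell_2$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\dots\}$, the scalar field $\K$ is $\mathbb R$ or $\mathbb C$, $X$ is a Fr\'echet space, $Y\ne\{0\}$ is a separable Fr\'echet space and $(T_n)_{n\ge1}\subset L(X,Y)$. The letters $A$ and $B$, with or without indices, always stand for infinite subsets of $\N$, which we identify with subsequences.

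A vector $x$ is \emph{hypercyclic along $A$} if $\{T_nx:n\in A\}$ is dense in $Y$. When such a vector exists, $(T_n)$ is also called hypercyclic along $A$. A \emph{hypercyclic subspace along $A$} is a closed infinite-dimensional subspace whose non-zero vectors are all hypercyclic along $A$. If there is one along every $B\subset A$, then $(T_n)$ possesses \emph{hereditarily hypercyclic subspaces along $A$}.

For the iterates of an operator on a Banach space, hypercyclic subspaces are well understood. Gonz\'alez, Le\'on and Montes~\cite{GLM} proved that a weakly mixing operator on a complex Banach space has one exactly when its essential spectrum meets the closed unit disk. L\'opez-Mart\'inez~\cite{Lopez} treated real spaces, and Barbosa~\cite{Barbosa} has recently replaced weak mixing by hypercyclicity in the complex case.

Less is known for general sequences. The basic sufficient condition is \emph{Criterion $M_0$}, which goes back to Montes~\cite{Montes} and was extended in \cite{Bernal,BMP,LM,Menet14,Petersson}. It provides a hypercyclic subspace when $X$ has a continuous norm, $(T_n)$ satisfies the Hypercyclicity Criterion along $A$, and $T_nx\to0$ along $A$ for all $x$ in a closed infinite-dimensional subspace. It fails without a continuous norm~\cite{BMP}, and criteria for that setting were given in~\cite{Menet13}. The closest result to ours is the following one.

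\begin{theorem}[Menet \cite{Menet15}]\label{thm:menet}
Suppose that $X$ has a continuous norm and that $(T_n)$ satisfies the Hypercyclicity Criterion along $A$. Then $(T_n)$ possesses hereditarily hypercyclic subspaces along $A$ if and only if, for every $B\subset A$, there is a closed infinite-dimensional subspace $M\subset X$ such that
\begin{equation}\label{eq:nonesc}
\liminf_{n\in B}q(T_nx)<\infty\quad\text{for all $x\in M$ and all continuous seminorms $q$ on $Y$.}
\end{equation}
\end{theorem}

Menet also states a version for subspaces on which some continuous seminorm is a norm, still under the Hypercyclicity Criterion. His theorem raises three questions.
\begin{center}
Can the two assumptions be removed?\\
Does \eqref{eq:nonesc} for one set $B$ give a hypercyclic subspace along $B$?\\
Can \eqref{eq:nonesc} be replaced by the condition in Criterion $M_0$?
\end{center}

In Section~\ref{sec:main} we characterize hereditarily hypercyclic subspaces for an arbitrary sequence on an arbitrary Fr\'echet space (Theorem~\ref{thm:main}). Every subsequence has to be hypercyclic and to satisfy one of two conditions. The first asks for a subspace with a continuous norm in which every orbit has a cluster point. The second asks for hypercyclic vectors in the kernel of any given seminorm, with orbits that return infinitely often to the kernel of another. The proof rests on two new steps: a reduction to a closed subspace on which the Hypercyclicity Criterion holds, and a Ramsey argument which produces hypercyclic subspaces isomorphic to $\omega=\K^\N$.

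In Section~\ref{sec:single} we find exactly the separable spaces $X$ for which the second question has a positive answer (Theorem~\ref{thm:single}). The answer depends only on the Banach subspaces of $X$. It is positive for Montel spaces, $c_0$ and $\ell_1$, and it is negative for $\ell_2$ because of the distortion theorem of Odell and Schlumprecht~\cite{OS}. In Section~\ref{sec:M0} we answer the third question positively for Montel spaces, where we also obtain a test involving only finitely many operators at a time, and negatively for $\ell_2$.

\section{Characterization of hereditarily hypercyclic subspaces in the general case}\label{sec:main}

All seminorms are continuous. We fix increasing sequences of seminorms $(p_k)$ and $(q_k)$ defining the topologies of $X$ and $Y$. The letter $q$ denotes a seminorm on $Y$, and $p,r,\rho$ denote seminorms on $X$. We say that $r$ is \emph{dominated} by $\rho$ on a set if $r\le C\rho$ there for some constant $C$. From now on, a \emph{subspace} is closed and infinite-dimensional unless it is called a linear subspace. A \emph{cofinite subspace} of $M$ is a closed linear subspace of finite codimension in $M$.

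\begin{definition}
Let $M$ be a subspace of $X$.
\begin{itemize}
\item $M$ is of \emph{type $1$} if some seminorm on $X$ is a norm on $M$ (see \cite{Menet13}).
\item $M$ is \emph{non-escaping along $B$} if it satisfies \eqref{eq:nonesc}.
\item A non-empty finite set $I\subset\N$ is a \emph{$(q,r)$-block for $M$} if $\min_{j\in I}q(T_jx)\le r(x)$ for all $x$ in some cofinite subspace of $M$.
\end{itemize}
We write $X_0(A)$ for the linear space of all $x$ such that $T_nx\to0$ along $A$. We write $Z(A)$ for the closure of the set of all $x$ such that $(T_nx)_{n\in A}$ has a convergent subsequence.
\end{definition}

We use the \emph{Hypercyclicity Criterion along $A$} in the following equivalent form: $X_0(A)$ is dense in $X$ and, for every neighbourhood $W$ of $0$ in $X$ and every non-empty open set $V\subset Y$,
\begin{equation}\label{eq:HC}
T_j(W)\cap V\neq\emptyset\quad\text{for all but finitely many }j\in A.
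\end{equation}
It implies hypercyclicity along every $B\subset A$ (see \cite{GP}). Since $Y$ has no isolated points, every point of $Y$ is a cluster point of a dense orbit.

We first collect some tools, most of which come from \cite{Menet13,Menet15}. By Mazur's lemma \cite[Lemma 10.39]{GP}, given a finite-dimensional linear subspace $F$, a seminorm $\rho$ and $\eps>0$, there is a cofinite subspace $E$ of $X$ such that
\begin{equation}\label{eq:mazur}
\rho(e+f)\ge\max\Big(\frac{\rho(e)}{2+\eps},\frac{\rho(f)}{1+\eps}\Big)\qquad(e\in E,\ f\in F).
\end{equation}
This leads to the next lemma, proved in \cite[Section 1]{Menet13}. The extension of the coefficient functionals and the equicontinuity follow from the Hahn--Banach and Banach--Steinhaus theorems.

\begin{lemma}\label{lem:basic}
Let vectors $u_1,u_2,\dots$ with $p(u_n)=1$ be chosen successively. If each $u_n$ is taken in a suitable cofinite subspace of $X$, depending only on the previous choices, then there are biorthogonal functionals $u_n^*\in X^*$ with $|u_n^*|\le4p$ such that
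\[x=\sum_nu_n^*(x)u_n\quad\text{for all }x\in U:=\overline{\Span}\{u_n:n\ge1\}.\]
Moreover, the maps $x\mapsto u_n^*(x)u_n$ are equicontinuous on $U$.
\end{lemma}

We call such a sequence \emph{$p$-basic}. The subspace $U$ is of type $1$, and its \emph{tails} $\overline{\Span}\{u_l:l\ge n\}$ are cofinite in $U$. In particular, either a subspace $M$ contains a subspace of type $1$, or every seminorm vanishes on a cofinite subspace of $M$.

\begin{remark}\label{rem:perturb}
Suppose that $\phi_n\in X^*$, $|\phi_n|\le4p$, $\sum_np(w_n)<1/4$ and $\sum_np_k(w_n)<\infty$ for every $k$. Then $Kx=\sum_n\phi_n(x)w_n$ satisfies $p(Kx)\le\theta p(x)$ with $\theta<1$, and $p_k(Kx)\le C_kp(x)$. Hence $\mathrm{Id}+K$ is an automorphism of $X$, by the Neumann series.
\end{remark}

\begin{lemma}\label{lem:hump}
Fix $q$, and let finite sets $I_n\subset \N$ and vectors $x_n$ be chosen in the order $I_1,x_1,I_2,x_2,\dots$ Suppose that each $x_n$ is taken in a suitable cofinite subspace of $X$, depending only on the previous choices, and that $x=\sum_nx_n$ converges. Then $q(T_jx)\ge\frac12q(T_jx_n)$ for all $n$ and all $j\in I_n$.
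\end{lemma}

\begin{proof}
Given $h\in X$ and a finite set $I$, choose $\psi_j\in Y^*$ with $|\psi_j|\le q$ and $\psi_j(T_jh)=q(T_jh)$, and let $G(h,I)=\bigcap_{j\in I}\ker(\psi_j\circ T_j)$. For $e\in G(h,I)$ and $j\in I$ we have $q(T_j(h+e))\ge q(T_jh)$, and hence also $q(T_j(h+e))\ge\frac12q(T_je)$. Put $h_n=x_1+\dots+x_n$ and $h_0=0$, and take $x_n\in G(h_{n-1},I_n)\cap\bigcap_{l<n}G(h_l,I_l)$. Then $q(T_jx)\ge q(T_jh_n)\ge\frac12q(T_jx_n)$ for $j\in I_n$.
\end{proof}

The next two lemmas are due to Menet \cite{Menet15}. We include the short proofs, since we do not assume a continuous norm.

\begin{lemma}\label{lem:blocks}
If $M$ is non-escaping along $A$, then for every $q$ there is $r$ such that $A$ contains $(q,r)$-blocks for $M$ with arbitrarily large minimum.
\end{lemma}

\begin{proof}
Otherwise there are $q$ and $N_1<N_2<\cdots$ in $A$ such that $I_n=A\cap[N_n,N_{n+1})$ is not a $(q,4^np_n)$-block. Every cofinite subspace of $M$ then contains a vector $x_n$ with $\min_{j\in I_n}q(T_jx_n)=2^n$ and $p_n(x_n)<2^{-n}$. Lemma~\ref{lem:hump} gives $x\in M$ with $q(T_jx)\to\infty$ along $A$, a contradiction.
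\end{proof}

\begin{lemma}\label{lem:sparse}
Let $(T_n)$ satisfy the Hypercyclicity Criterion along $A$. There is $B\subset A$ with the following property. Given $y\in Y$, $\rho$, $q$ and $\eps>0$, for every finite set $I\subset B$ with large enough minimum there is $z\in X$ such that $\rho(z)<1$ and $q(T_jz-y)<\eps$ for all $j\in I$.
\end{lemma}

\begin{proof}
Let $(y_i)$ be dense in $Y$. By \eqref{eq:HC} and the density of $X_0(A)$, we can choose inductively $b_1<b_2<\cdots$ in $A$ and $z_{l,i}\in X_0(A)$, for $i\le l$, such that
\[p_l(z_{l,i})<2^{-l},\quad q_l(T_{b_l}z_{l,i}-y_i)<2^{-l},\quad q_{\max(l,m)}(T_{b_m}z_{l,i})<2^{-l}\ \ (m\neq l).\]
The last inequality is obtained for $m<l$ by taking $z_{l,i}$ small, and for $m>l$ by taking $b_m$ large. If $L\ge i$ and $I\subset\{b_l:l\ge L\}$ is finite, then $z=\sum_{b_l\in I}z_{l,i}$ satisfies $p_L(z)<2^{1-L}$ and $q_L(T_jz-y_i)<2^{1-L}$ for $j\in I$. So $B=\{b_l:l\ge1\}$ works.
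\end{proof}

The following proposition merges two constructions of \cite{Menet15}. We will apply it with $D$ dense in $Y$, which gives a hypercyclic subspace, and with $D=\{0\}$.

\begin{proposition}\label{prop:crit}
Let $X_0(A)$ be dense in $X$, let $M$ be a subspace of type $1$ and let $D\subset Y$ be non-empty and countable. Suppose that for every $q$ there is $r$ with the following property. For all $d\in D$, $\rho$ and $N\in\N$, there are a $(q,r)$-block $I\subset A\cap[N,\infty)$ for $M$ and a vector $z$ such that
\[\rho(z)<1\quad\text{and}\quad q(T_jz-d)<1/N\quad(j\in I).\]
Then $X$ has a subspace $M'$ of type $1$ such that, for every non-zero $x\in M'$, there is a scalar $\alpha\neq0$ for which all points of $\alpha D$ are cluster points of $(T_nx)_{n\in A}$.
\end{proposition}

\begin{proof}
We may assume that $p_1$ is a norm on $M$. Let $r_k$ correspond to $q_k$, and let $(m_n,k_n,d_n)_{n\ge1}$ list each element of $\N\times\N\times D$ infinitely often. We construct a $p_1$-basic sequence $(u_n)\subset M$, vectors $v_n,z_n\in X_0(A)$, and $(q_{k_n},r_{k_n})$-blocks $I_n\subset A\cap[n,\infty)$ with associated cofinite subspaces $E_n\subset M$. At step $n$ we put
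\[\rho_n=p_n+\sum_{l<n}\sum_{j\in I_l}q_n\circ T_j\]
and choose, in this order,
\begin{enumerate}[\upshape(i)]
\item $u_n\in M\cap\bigcap_{l<n}E_l$, and $v_n\in X_0(A)$ with $\rho_n(v_n-u_n)<2^{-n-4}$;
\item $I_n$ and $z_n$ with $\rho_n(z_n)<2^{-n-4}$ such that, for $j\in I_n$,
\[q_{k_n}(T_jz_n-d_n)<\frac1n\quad\text{and}\quad\sum_{l\le n}q_n(T_jv_l)+\sum_{l<n}q_n(T_jz_l)<2^{-n}.\]
\end{enumerate}
The last inequality holds as soon as $\min I_n$ is large, and $z_n$ can be taken in $X_0(A)$ by density. By Remark~\ref{rem:perturb},
\[Jx=x+\sum_lu_l^*(x)(v_l-u_l)+\sum_lu_{m_l}^*(x)z_l\]
is an automorphism of $X$. Let $M'=J(U)$, where $U$ is the closed span of $(u_n)$.

Let $x=\sum_l\alpha_lu_l\in U$ with $\alpha_m\neq0$. Put $a=\sup_l|\alpha_l|<\infty$ and $t_n=\sum_{l>n}\alpha_lu_l$, so that $t_n\in E_n$ and $t_n\to0$. We have
\[Jx=\alpha_{m_n}z_n+\Big(\sum_{l\le n}\alpha_lv_l+\sum_{l<n}\alpha_{m_l}z_l\Big)+\sum_{l>n}\big(\alpha_l(v_l-u_l)+\alpha_{m_l}z_l\big)+t_n.\]
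If $(m_n,k_n,d_n)=(m,k,d)$ and $n\ge k$, it follows that
\[\min_{j\in I_n}q_k(T_jJx-\alpha_md)\le\frac an+\frac a{2^n}+\frac a{2^n}+r_k(t_n).\]
The right-hand side tends to $0$. As $k$ is arbitrary, $\alpha_md$ is a cluster point of the orbit of $Jx$ along $A$.
\end{proof}

For blocks with one element, the vector $z$ is provided by \eqref{eq:HC}. This gives the following variant of the criteria in \cite{LM,Menet13,Menet14}.

\begin{corollary}\label{cor:singletons}
Let $(T_n)$ satisfy the Hypercyclicity Criterion along $A$ and let $M$ be of type $1$. Suppose that for every $q$ there is $r$ such that $\{j\}$ is a $(q,r)$-block for $M$ for infinitely many $j\in A$. Then $(T_n)$ possesses a hypercyclic subspace of type $1$ along $A$.
\end{corollary}

Our last tool is Silver's theorem \cite{Silver}. It says that if $\mathcal S$ is an analytic family of infinite subsets of $\N$, then every $A$ has a subset $B$ whose infinite subsets are either all in $\mathcal S$ or all outside $\mathcal S$.

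We come to the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a Fr\'echet space, $Y\neq\{0\}$ a separable Fr\'echet space and $(T_n)\subset L(X,Y)$. For $B\subset\N$, consider the following conditions:
\begin{enumerate}[\upshape(a)]
\item[\upshape(a)] there is a subspace $M$ of type $1$ such that $(T_nx)_{n\in B}$ has a convergent subsequence for every $x\in M$;
\item[\upshape(a$'$)] $Z(B)$ contains a subspace of type $1$ which is non-escaping along $B$;
\item[\upshape(b)] for all seminorms $p$ on $X$ and $q$ on $Y$, there is a vector $x\in\ker p$, hypercyclic along $B$, such that $q(T_nx)=0$ for infinitely many $n\in B$.
\end{enumerate}
The following assertions are equivalent:
\begin{enumerate}[\upshape(1)]
\item $(T_n)$ possesses hereditarily hypercyclic subspaces along $A$;
\item for every $B\subset A$, $(T_n)$ is hypercyclic along $B$, and {\upshape(a)} or {\upshape(b)} holds;
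\item for every $B\subset A$, $(T_n)$ is hypercyclic along $B$, and {\upshape(a$'$)} or {\upshape(b)} holds.
\end{enumerate}
If {\upshape(b)} is deleted from {\upshape(2)} and {\upshape(3)}, these assertions characterize the existence of a hypercyclic subspace of type $1$ along every $B\subset A$.
\end{theorem}

Under the assumptions of Theorem~\ref{thm:menet}, every subspace is of type $1$, $Z(B)=X$, and (b) is impossible. In that case $(1)\Leftrightarrow(3)$ is Menet's theorem.

\begin{proof}
$(2)\Rightarrow(3)$: Clearly (a) implies (a$'$).

\medskip
$(1)\Rightarrow(2)$: Let $M$ be a hypercyclic subspace along $B$. If $M$ contains a subspace of type $1$, then (a) holds. Otherwise each $M_k=M\cap\ker p_k$ is cofinite in $M$. Fix $p$ and $q$, and put
\[F_k=\{j\in B:q\circ T_j=0\text{ on }M_k\}.\]
These sets increase, and their union is $B$.

Suppose that they are all finite. A vector space is not a finite union of proper linear subspaces, so there is $x_k\in M_k$ with $q(T_jx_k)\neq0$ for all $j\in F_{k+1}\setminus F_k$. Scaling these vectors successively, we arrange that $q(T_j(x_1+\dots+x_k))\ge k$ for such $j$. The series $x=\sum_kx_k$ converges in $M$ because $p_k(x_k)=0$. The terms after $x_k$ lie in $M_{k+1}$, so $q(T_jx)\ge k$ for $j\in F_{k+1}\setminus F_k$. Thus $x$ is neither zero nor hypercyclic along $B$, a contradiction. Hence some $F_k$ is infinite, and any non-zero $x\in M_k\cap\ker p$ satisfies the requirement in (b).

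\medskip
$(3)\Rightarrow(1)$: We need three lemmas. It is known that the Hypercyclicity Criterion amounts to having a subsequence all of whose subsequences have a dense set of hypercyclic vectors \cite{BG}. The first lemma shows what remains true without density.

\begin{lemma}\label{lem:HCsub}
Suppose that $(T_n)$ is hypercyclic along every infinite subset of $A$. There is $B_0\subset A$ such that, for every $B\subset B_0$, the restrictions of the $T_n$ to $\overline{X_0(B)}$ satisfy the Hypercyclicity Criterion along $B$.
\end{lemma}

\begin{proof}
Let $W$ be a neighbourhood of $0$ in $X$, let $V\subset Y$ be non-empty and open, and let $A_0\subset A$. Given $A_{l-1}$, take a vector $z_l$ which is hypercyclic along $A_{l-1}$. After scaling, $z_l\in W$. Choose $j_l\in A_{l-1}$ with $T_{j_l}z_l\in V$, and then $A_l\subset A_{l-1}\cap(j_l,\infty)$ with $z_l\in X_0(A_l)$. The set $A'=\{j_l:l\ge1\}\subset A_0$ satisfies
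\[T_j\big(W\cap X_0(A')\big)\cap V\neq\emptyset\quad\text{for all }j\in A'.\]
Apply this successively to all pairs $(W,V)$ from a countable base at $0$ in $X$ and a countable base of $Y$. Let $B_0\subset A$ be contained, up to a finite set, in each of the resulting sets $A'$. Since $X_0(A')\subset X_0(B)$ whenever $B\setminus A'$ is finite, \eqref{eq:HC} holds in $\overline{X_0(B)}$ for every $B\subset B_0$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose that $(T_n)$ is hypercyclic along every infinite subset of $A$. Then one of the following holds, and the first one holds if $X$ is separable:
\begin{enumerate}[\upshape(i)]
\item there are $B\subset A$ and a separable subspace $Z\supset Z(B)$ such that the restrictions of the $T_n$ to $Z$ satisfy the Hypercyclicity Criterion along $B$;
\item $(T_n)$ possesses a hypercyclic subspace of type $1$ along $A$.
\end{enumerate}
\end{lemma}

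\begin{proof}
Start from the set $B_0$ of Lemma~\ref{lem:HCsub}. We define $B_\alpha\subset B_0$ and $Z_\alpha=\overline{X_0(B_\alpha)}$ for $\alpha<\omega_1$. We choose $B_{\alpha+1}\subset B_\alpha$ with $Z_{\alpha+1}\neq Z_\alpha$ if this is possible, and put $B_{\alpha+1}=B_\alpha$ otherwise. At a limit ordinal we choose $B_\alpha$ with $B_\alpha\setminus B_\beta$ finite for all $\beta<\alpha$. The spaces $Z_\alpha$ increase, and every countable subset of $Z_*=\bigcup_\alpha Z_\alpha$ lies in one of them. So $Z_*$ is a closed linear subspace.

Suppose first that $Z_*$ is separable. Then $Z_*=Z_\alpha$ for some $\alpha$. Hence $Z_{\alpha+1}=Z_\alpha$, which means that $X_0(B')\subset Z_\alpha$ for all $B'\subset B_\alpha$. Let $(T_nx)$ converge along some $B'\subset B_\alpha$, and let $z$ be hypercyclic along $B'$. For every $\eps>0$, the orbit of $x+\eps z$ tends to $0$ along an infinite subset of $B'$, so $x+\eps z\in Z_\alpha$. Therefore $x\in Z_\alpha$, and (i) holds with $B=B_\alpha$ and $Z=Z_\alpha$.

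Suppose now that $Z_*$ is not separable. Then it is not separable for some seminorm $p$, and neither is any of its cofinite subspaces. On the other hand, since $Y$ is separable, every linear subspace of $X$ is separable for the seminorm $\tau_n=\sum_{j\le n}q_n\circ T_j$. So $p$ is not dominated by $\tau_n$ on any cofinite subspace of $Z_*$. We can therefore choose a $p$-basic sequence $(u_n)\subset Z_*$ with $\tau_n(u_n)<2^{-n}$. Its closed span $U$ lies in some $Z_\alpha$. Since $|u_n^*|\le4p$, for all $q$ and $j$ we have $q\circ T_j\le p$ on a tail of $U$. Corollary~\ref{cor:singletons}, applied in $Z_\alpha$ along $B_\alpha$, gives (ii).
\end{proof}

\begin{lemma}\label{lem:omega}
If $X$ is separable and {\upshape(b)} holds for every $B\subset A$, then $(T_n)$ possesses a hypercyclic subspace isomorphic to $\omega$ along $A$.
\end{lemma}

\begin{proof}
Choose $\ell:\N\to\N$ taking every value infinitely often. Choose vectors $y_{t,m}\in Y$, for $m\le\ell(t)$, such that $\{(y_{t,1},\dots,y_{t,k}):\ell(t)=k\}$ is dense in $Y^k$ for every $k$. Put
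\[V_{m,t}=\begin{cases}\ker q_m&\text{if }\ell(t)<m,\\ \{y:q_t(y-y_{t,m})<1/t\}&\text{if }\ell(t)\ge m.\end{cases}\]
We construct sets $A=B_0\supset B_1\supset\cdots$ and integers $b_1<b_2<\cdots$ with $b_m\in B_m$. At step $m$, let $\rho_m=p_m+\sum_{t<m}q_m\circ T_{b_t}$. Let $\mathcal S_m$ be the family of all sets $\{c_m<c_{m+1}<\cdots\}$ for which there is $u\in\ker\rho_m$ with $T_{c_t}u\in V_{m,t}$ for all $t\ge m$. This family is analytic, since it is the projection of a Borel subset of the Polish space $2^\N\times X$.

Every $B\subset B_{m-1}$ has a subset in $\mathcal S_m$. Indeed, the orbit along $B$ of the vector given by (b) for $\rho_m$ and $q_m$ visits each $V_{m,t}$ infinitely often. By Silver's theorem, there is $B_m\subset B_{m-1}$ all of whose infinite subsets belong to $\mathcal S_m$. We complete the step by choosing $b_m\in B_m$ larger than the previous $b_t$.

As $\{b_t:t\ge m\}\subset B_m$, there is $u_m\in\ker\rho_m$ with $T_{b_t}u_m\in V_{m,t}$ for all $t\ge m$. Since $p_m(u_m)=0$, the map $\Phi:\omega\to X$, $\Phi\alpha=\sum_m\alpha_mu_m$, is well defined and continuous. Let $\ell(t)=k$ and $t\ge k$. For $m>k$ we have $q_k(T_{b_t}u_m)=0$: this follows from $\rho_m(u_m)=0$ if $t<m$, and from the definition of $V_{m,t}$ if $t\ge m$. Therefore
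\[q_k\Big(T_{b_t}\Phi\alpha-\sum_{m\le k}\alpha_my_{t,m}\Big)\le\frac1t\sum_{m\le k}|\alpha_m|.\]
If $\alpha\neq0$ and $k$ is large, the vectors $\sum_{m\le k}\alpha_my_{t,m}$ with $\ell(t)=k$ are dense in $Y$. So $\Phi\alpha$ is hypercyclic along $A$, and in particular $\Phi$ is injective. The space $\omega$ has no strictly coarser Hausdorff locally convex topology. Hence $\Phi$ is an isomorphism onto its range, which is therefore closed.
\end{proof}

Assume (3). This assertion passes to infinite subsets of $A$, so it suffices to find a hypercyclic subspace along $A$. By Lemma~\ref{lem:reduction}, we may assume that we have $B$ and $Z$ as in (i). After shrinking $B$, the conclusion of Lemma~\ref{lem:sparse} holds for the restrictions of the $T_n$ to $Z$.

If (a$'$) holds for $B$, the corresponding subspace $M$ lies in $Z$. Lemmas~\ref{lem:blocks} and~\ref{lem:sparse} then give the assumptions of Proposition~\ref{prop:crit} in $Z$, for any countable dense set $D\subset Y$. We obtain a hypercyclic subspace of type $1$ along $B$.

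If (a$'$) fails for $B$, it fails for every $B'\subset B$, so (b) holds for all these sets. The vectors in (b) are hypercyclic along $B$ and thus belong to $Z$. We conclude by applying Lemma~\ref{lem:omega} in the separable space $Z$.

Only this last case uses (b) or produces a subspace which is not of type $1$. This proves the final statement as well.
\end{proof}

\begin{remark}
Let $V_n:\ell_2\oplus\ell_2\to\ell_2$ be isometries with $V_n(e_i,0)=e_i$ for $i\le n$, so that $V_n(y,0)\to y$ for all $y$. Given $(R_n)\subset L(\ell_2)$, put $T_n(x,x')=V_n(R_nx,x')$. Since $\|T_n(x,x')\|\ge\|x'\|$, no subsequence of $(T_n)$ satisfies the Hypercyclicity Criterion, and all hypercyclic vectors lie in $\ell_2\oplus\{0\}$. Yet $(T_n)$ possesses hereditarily hypercyclic subspaces whenever $(R_n)$ does.

Now take $R_n=(2S)^n$, where $S$ is the backward shift. Every subsequence of $(T_n)$ is hypercyclic, and the orbits of $\{0\}\oplus\ell_2$ are bounded. However, $\|T_n(x,0)\|=2^n\|x\|$ for $x$ in a cofinite subspace, so there is no hypercyclic subspace by Lemma~\ref{lem:blocks}. Thus $Z(B)$ cannot be replaced by $X$ in (a$'$). Nor can ``type $1$'' be omitted from (a), by the example of Bonet, Mart\'inez and Peris \cite{BMP} recalled in \cite[Section 1]{Menet13}.
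\end{remark}

\section{Characterization of the existence of hypercyclic subspaces along a single sequence}\label{sec:single}

We now ask when one non-escaping subspace along $A$ is enough. The following property turns out to be decisive.

\begin{definition}
An infinite-dimensional Banach space $E$ is \emph{min-stable} if there is a constant $K$ with the following property. Whenever $s_1,\dots,s_L$ are seminorms on a subspace $N\subset E$ with $\min_is_i\le\|\cdot\|$ on $N$, there are $i$ and a subspace of $N$ on which $s_i\le K\|\cdot\|$.
\end{definition}

This property is invariant under isomorphisms. The spaces $c_0$ and $\ell_1$ are min-stable. Indeed, they are not distortable \cite{James}, so we can find a subspace of $N$ and constants $c_i$ such that $c_i\|x\|\le\|x\|+s_i(x)\le2c_i\|x\|$ there for all $i$. Evaluating at one non-zero vector gives $c_i\le2$ for some $i$, and then $s_i\le3\|\cdot\|$. In contrast, the next lemma shows that $\ell_2$, and hence each of its subspaces, is not min-stable.

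\begin{lemma}\label{lem:OS}
For every $k\ge1$ there are finitely many seminorms $s_i\ge\|\cdot\|$ on $\ell_2$ such that $\min_is_i\le3\|\cdot\|$ and, for each $i$, every subspace contains a unit vector $x$ with $s_i(x)\ge4^k$.
\end{lemma}

\begin{proof}
Let $L=16^k$ and regard $\ell_2$ as a real Hilbert space. By the theorem of Odell and Schlumprecht \cite{OS} (see also \cite[Chapter 13]{BL}), there are subsets $\Gamma_1,\dots,\Gamma_L$ of the unit sphere, each at distance zero from every subspace, such that $|\operatorname{Re}\langle a,b\rangle|\le1/L$ whenever $a$ and $b$ belong to different sets.

If $a_i\in\Gamma_i$, the real Gram matrix of $(a_i)$ has norm at most $2$, so $\sum_i(\operatorname{Re}\langle x,a_i\rangle)^2\le2\|x\|^2$. In the complex case, the same bound holds for the imaginary parts. Thus $t_i(x)=\sup_{a\in\Gamma_i}|\langle x,a\rangle|$ satisfies $\sum_it_i(x)^2\le4\|x\|^2$. The seminorms $s_i=\|\cdot\|+4^kt_i$ have the required properties.
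\end{proof}

Our second main result is the following.

\begin{theorem}\label{thm:single}
For a separable Fr\'echet space $X$, the following assertions are equivalent:
\begin{enumerate}[\upshape(1)]
\item every normable subspace of $X$ contains a min-stable subspace;
\item for every $Y$ and every $(T_n)\subset L(X,Y)$ satisfying the Hypercyclicity Criterion along a set $A$, there is a hypercyclic subspace of type $1$ along $A$ if and only if there is a non-escaping subspace of type $1$ along $A$.
\end{enumerate}
If the topology of $Y$ is defined by Hilbertian seminorms, the equivalence in {\upshape(2)} holds for every $X$.
\end{theorem}

Condition (1) holds for $c_0$ and $\ell_1$. It also holds for Montel spaces, such as $H(\Omega)$ and $C^\infty(\Omega)$, since they have no normable subspace. It fails as soon as $X$ contains $\ell_2$. Separability is no real restriction here: by the last paragraph of the proof of Lemma~\ref{lem:reduction}, on a non-separable space the Hypercyclicity Criterion alone gives a hypercyclic subspace of type $1$.

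We start with an elementary lemma. A similar device is used for $C^\infty(\mathbb R)$ in \cite[Section 2]{Menet13}.

\begin{lemma}\label{lem:comb}
Let $\tau_1\le\dots\le\tau_n$ and $\sigma_1,\dots,\sigma_n$ be seminorms on a space $E$, with $\sigma_i\le\tau_{i+1}$ for $i<n$. Suppose that, for each $i$, $\sigma_i$ is not dominated by $\tau_i$ on $E$. Then for every $\eps>0$ there is $u\in E$ with $\tau_i(u)<\eps\sigma_i(u)$ for all $i$.
\end{lemma}

\begin{proof}
Let $u=w_1+\dots+w_n$ with $\tau_i(w_i)\le1/n$, and put $h_i=\sum_{l<i}w_l$. Then $\tau_i(u)\le\tau_i(h_i)+1$ and $\sigma_i(u)\ge\sigma_i(w_i)-\sigma_i(h_i)-1$. It suffices to choose the $w_i$ successively with $\sigma_i(w_i)$ large enough.
\end{proof}

\begin{remark}\label{rem:nonnorm}
Let $M$ be of type $1$ and contain no normable subspace. Then for every $\rho$ there is a seminorm which is not dominated by $\rho$ on any cofinite subspace of $M$. Otherwise, enlarging $\rho$, we may suppose that $\rho$ is a norm on $M$ and dominates each $p_k$ on a cofinite subspace $E_k$ of $M$. Take a $\rho$-basic sequence with $u_n\in E_1\cap\dots\cap E_n$. Since $|u_n^*|\le4\rho$, the seminorm $\rho$ dominates every $p_k$ on its closed span, which is therefore normable.
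\end{remark}

The next lemma replaces blocks by single integers.

\begin{lemma}\label{lem:select}
Let $M$ be of type $1$ and non-escaping along $A$. Assume one of the following:
\begin{enumerate}[\upshape(i)]
\item $M$ contains a min-stable subspace;
\item $M$ contains a normable subspace and the $q_k$ are Hilbertian;
\item $M$ contains no normable subspace.
\end{enumerate}
Then $M$ contains a subspace $M'$ such that, for every $q$, there is $r$ for which $\{j\}$ is a $(q,r)$-block for $M'$ for infinitely many $j\in A$.
\end{lemma}

\begin{proof}
Let $(k_l)$ take every value in $\N$ infinitely often. By Lemma~\ref{lem:blocks}, there are seminorms $r_k$ and $(q_{k_l},r_{k_l})$-blocks $I_l\subset A\cap[l,\infty)$ for $M$. Let $E_l$ be the associated cofinite subspaces.

\emph{Cases} (i) \emph{and} (ii). Passing to a subspace, we may assume that a seminorm $p$ defines the topology of $M$ and that $r_k=C_kp$. In case (i) we may also assume that $(M,p)$ is min-stable with constant $K$. We claim that every subspace $N\subset E_l$ has a subspace on which
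\begin{equation}\label{eq:select}
q_{k_l}\circ T_{j_l}\le KC_{k_l}\,p\quad\text{for some }j_l\in I_l.
\end{equation}
In case (i) this is the definition. In case (ii) it holds with $K=1$. To see this, take a $p$-basic sequence in $N$ which is orthogonal for each of the Hilbertian seminorms $q_{k_l}\circ T_j$, $j\in I_l$. Pass to a subsequence $(u_n)$ along which the same index $j_l$ minimizes $q_{k_l}(T_ju_n)$. By Pythagoras' theorem, $j_l$ minimizes $q_{k_l}(T_jx)$ for every $x$ in the closed span, and \eqref{eq:select} follows.

We thus obtain subspaces $M\supset M_1\supset M_2\supset\cdots$ with \eqref{eq:select} on $M_l$. We take for $M'$ the closed span of a $p$-basic sequence whose $l$-th term lies in $M_l$.

\emph{Case} (iii). We construct an absolute basic sequence, in the spirit of the nuclear subspaces of Bessaga, Pe\l czy\'nski and Rolewicz \cite{BPR}. By Remark~\ref{rem:nonnorm}, the topology of $X$ is defined by seminorms $\rho_1\le\rho_2\le\cdots$ such that $\rho_{i+1}$ is not dominated by $\rho_i$ on any cofinite subspace of $M$. Lemma~\ref{lem:comb} gives a $\rho_2$-basic sequence with
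\[u_n\in E_1\cap\dots\cap E_n\quad\text{and}\quad\rho_i(u_n)\le2^{-n}\rho_{i+1}(u_n)\quad(i\le n).\]
After a diagonal extraction, there is for each $l$ an index $j_l\in I_l$ such that $q_{k_l}(T_{j_l}u_n)\le r_{k_l}(u_n)$ for all large $n$. Let $M'$ be the closed span of $(u_n)$.

Fix $k$, and choose $C$ and $i$ with $r_k\le C\rho_i$. By equicontinuity, there is $r$ such that $\rho_{i+1}(u_n^*(x)u_n)\le r(x)$ for all $x\in M'$ and all $n$. If $k_l=k$, then on a tail of $M'$ we have
\[q_k(T_{j_l}x)\le\sum_n|u_n^*(x)|\,r_k(u_n)\le C\sum_n2^{-n}r(x)\le Cr(x).\qedhere\]
\end{proof}

For the counterexamples, we need to turn seminorms into operators. Let $Y_*=C[0,1]\oplus\K$, with the maximum norm.

\begin{lemma}\label{lem:realize}
Let $X$ be separable and infinite-dimensional, let $(\sigma_n)$ be seminorms on $X$, and let $I_1,I_2,\dots$ partition $\N$ into consecutive finite intervals. There are $(T_n)\subset L(X,Y_*)$ satisfying the Hypercyclicity Criterion along $\N$, functionals $\phi_k\in X^*$ and cofinite subspaces $G_k\subset\ker\phi_k$ of $X$ such that, for $n\in I_k$,
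\begin{enumerate}[\upshape(i)]
\item the second coordinate of $T_nx$ is $4^n\phi_k(x)$;
\item $\frac13\sigma_n(x)\le\|T_nx\|\le\sigma_n(x)$ for all $x\in G_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(F_k)$ be an increasing sequence of finite-dimensional linear subspaces with dense union, and let $(g_i)$ be dense in $C[0,1]$. Choose $z_{k,0},\dots,z_{k,k}$, linearly independent modulo $F_k$, with $p_k(z_{k,i})<1/k$. Let $z_{k,i}^*$ be biorthogonal functionals vanishing on $F_k$, and put $F_k'=F_k+\Span\{z_{k,i}:0\le i\le k\}$. For $n\in I_k$, the Banach--Mazur theorem gives $R_n\in L(X,C[0,1])$ with $\|R_nx\|=\inf_{f\in F_k'}\sigma_n(x-f)$. Set $\phi_k=z_{k,0}^*$ and
\[T_nx=\Big(R_nx+\sum_{i=1}^kz_{k,i}^*(x)g_i,\ 4^n\phi_k(x)\Big).\]
Then $T_n$ vanishes on $F_k$, and $T_n(z_{k,i}+4^{-n}\lambda z_{k,0})=(g_i,\lambda)$ for $1\le i\le k$ and $\lambda\in\K$. This gives the Hypercyclicity Criterion. Let $G_k$ be the intersection of the kernels of the $z_{k,i}^*$ with the cofinite subspaces given by \eqref{eq:mazur} for $F_k'$, $\eps=1$ and the $\sigma_n$, $n\in I_k$.
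\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Hypercyclic subspaces are non-escaping. So $(1)\Rightarrow(2)$ and the last statement follow from Lemma~\ref{lem:select} and Corollary~\ref{cor:singletons}.

\medskip
$\neg(1)\Rightarrow\neg(2)$: Let $E_0$ be a normable subspace containing no min-stable subspace. We may assume that $p_1$ defines its topology. By induction we find subspaces $E_0\supset E_1\supset\cdots$, consecutive intervals $I_k$ and seminorms $s_n$ on $E_k$, for $n\in I_k$, such that
\begin{itemize}
\item $\min_{n\in I_k}s_n\le p_1$ on $E_k$;
\item for each $n\in I_k$, every subspace of $E_k$ contains a vector $x$ with $s_n(x)>8^kp_1(x)$.
\end{itemize}
Take a $p_1$-basic sequence with $e_k\in E_k$. Let $E$ be its closed span and $E^k=\overline{\Span}\{e_l:l\ge k\}\subset E_k$. Choose $\Lambda_k\ge8^k$ with $s_n\le\Lambda_kp_1$ on $E_k$ for all $n\in I_k$, and put
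\[\sigma_n(x)=\inf_{e\in E^k}\big(s_n(e)+\Lambda_kp_k(x-e)\big),\qquad\bar p_k(x)=\inf_{e\in E}p_k(x-e).\]
For $n\in I_k$ we have $\sigma_n=s_n$ on $E^k$ and $\sigma_n\ge8^k\bar p_k$ on $X$.

Let $(T_n)$ be given by Lemma~\ref{lem:realize}. Each $I_k$ is a $(\|\cdot\|,p_1)$-block for $E$. Proposition~\ref{prop:crit} with $D=\{0\}$ therefore gives a non-escaping subspace of type $1$ along $\N$. It remains to show that a given subspace $N$ of type $1$ is not hypercyclic.

\smallskip
\emph{Claim. For every $m$, all large $k$ and all $n\in I_k$, every cofinite subspace of $N$ contains a vector $x$ with $\sigma_n(x)>4^kp_m(x)$.}

\smallskip
We may suppose that $p_m$ is a norm on $N$. If $p_m$ is dominated by some $\bar p_l$ on a cofinite subspace of $N$, the Claim follows from $\sigma_n\ge8^k\bar p_k$. Otherwise there are a $p_m$-basic sequence $(u_l)\subset N$, with closed span $U$, and vectors $w_l$ such that $u_l+w_l\in E$ and $p_{m+l}(w_l)<2^{-l-3}$. The automorphism $Jx=x+\sum_lu_l^*(x)w_l$ maps $U$ into $E$ and satisfies $p_m(Jx-x)\le\frac12p_m(x)$. Since $p_1$ defines the topology of $E$, there is $C$ with $p_m(x)\le Cp_1(Jx)$ on $U$.

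Fix $n\in I_k$ and a cofinite subspace $N'$ of $N$. As $\sum_l\sigma_n(w_l)<\infty$, we have $\sigma_n(Jx-x)\le p_m(x)$ on a tail of $U$. The vectors of this tail which lie in $N'\cap J^{-1}(E^k)$ form a subspace, which $J$ maps onto a subspace of $E_k$. So one of them satisfies $s_n(Jx)>8^kp_1(Jx)$, whence $\sigma_n(x)>(8^k/C-1)p_m(x)$. Since $C$ does not depend on $k$, the Claim follows.

\smallskip
Choose $k_0$ and $m_k\to\infty$ such that the conclusion of the Claim holds with $m=m_k$ for every $k\ge k_0$. We construct vectors $x_k\in N$ for $k\ge k_0$. Let $h_k=\sum_{k_0\le l<k}x_l$. At most one $n\in I_k$ satisfies $|4^n\phi_k(h_k)-1|<1/2$. Call it $n_k$, and choose $n_k\in I_k$ arbitrarily if there is none. By the Claim we can take $x_k\in N\cap G_{k_0}\cap\dots\cap G_k$, as in Lemma~\ref{lem:hump} for the set $\{n_k\}$, with
\[\sigma_{n_k}(x_k)=2^k\quad\text{and}\quad p_{m_k}(x_k)<2^{-k}.\]
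Then $x=\sum_kx_k\in N$ satisfies $\phi_k(x)=\phi_k(h_k)$ and $\|T_{n_k}x\|\ge2^k/6$. In particular $x\neq0$. For large $k$ and every $n\in I_k$ we get $\|T_nx-(0,1)\|\ge1/2$: use the second coordinate if $n\neq n_k$, and the norm estimate if $n=n_k$. So $x$ is not hypercyclic.
\end{proof}

\section{Hereditarily hypercyclic subspaces and Criterion $M_0$}\label{sec:M0}

When $X$ has no normable subspace, Criterion $M_0$ has a converse. The existence of hereditarily hypercyclic subspaces can then be tested by comparing seminorms.

\begin{theorem}\label{thm:montel}
Let $X$ contain no normable subspace, and let $(T_n)$ satisfy the Hypercyclicity Criterion along $A$. The following assertions are equivalent:
\begin{enumerate}[\upshape(1)]
\item $(T_n)$ possesses a hypercyclic subspace of type $1$ along every $B\subset A$;
\item for all $B\subset A$, $p$ and $q$, there are $B'\subset B$ and $r$ such that, for every finite set $F\subset B'$, the seminorm $r$ is not dominated by $p+\sum_{j\in F}q\circ T_j$ on any cofinite subspace of $X$;
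\item for every $B\subset A$, there are $B'\subset B$ and a subspace $M_0$ of type $1$ such that $T_nx\to0$ along $B'$ for all $x\in M_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3)\Rightarrow(1)$ follows from Theorem~\ref{thm:main}.

\medskip
$(1)\Rightarrow(2)$: Lemma~\ref{lem:select} gives a subspace $M'$ of type $1$, a seminorm $\rho$ and $B'\subset B$ such that $\{j\}$ is a $(q,\rho)$-block for $M'$ for every $j\in B'$. For finite $F\subset B'$, the seminorm $p+\sum_{j\in F}q\circ T_j$ is then dominated by $p+\rho$ on a cofinite subspace of $M'$. Take for $r$ the seminorm given by Remark~\ref{rem:nonnorm} for $M'$ and $p+\rho$.

\medskip
$(2)\Rightarrow(3)$: Put $B_0=B$ and $\rho_1=p_1$. Given $B_{i-1}$ and $\rho_i$, let $B_i\subset B_{i-1}$ and $r_i$ be given by (2) for $\rho_i$ and $q_i$. Choose $b_i\in B_i$ larger than the previous $b_t$, and put $\rho_{i+1}=\rho_i+p_{i+1}+r_i+q_i\circ T_{b_i}$. For $i\le n$, let
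\[\tau_{i,n}=\rho_i+\sum_{t=1}^nq_{\min(i,t)}\circ T_{b_t}\le i\rho_i+\sum_{t=i}^nq_i\circ T_{b_t}.\]
Since $b_t\in B_i$ for $t\ge i$, the seminorm $\rho_{i+1}$ is not dominated by $\tau_{i,n}$ on any cofinite subspace $E$ of $X$. By Lemma~\ref{lem:comb}, $E$ contains a vector $u$ with $\tau_{i,n}(u)<2^{-n}\rho_{i+1}(u)$ for all $i\le n$. This is an open condition. A dense linear subspace meets a cofinite subspace densely, so we can take $u\in X_0(A)$. We thus obtain a $\rho_2$-basic sequence $(u_n)\subset X_0(A)$ with
\[q_i(T_{b_t}u_n)\le2^{-n}\rho_{i+1}(u_n)\qquad(i\le t\le n).\]
Choose $t_1<t_2<\cdots$ such that $\sum_{l<m}q_m(T_{b_{t_m}}u_{t_l})<1/m$ for all $m$. Let $M_0$ be the closed span of $(u_{t_l})$ and $B'=\{b_{t_m}:m\ge1\}$. For $x=\sum_l\alpha_lu_{t_l}\in M_0$ and $m\ge i$, we have
\[q_i(T_{b_{t_m}}x)\le\frac1m\sup_l|\alpha_l|+2^{1-m}\sup_l\rho_{i+1}(\alpha_lu_{t_l})\xrightarrow[m\to\infty]{}0.\qedhere\]
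\end{proof}

Montel spaces are separable, so we can combine this result with Lemma~\ref{lem:reduction}(i). The space $Z$ given there contains all vectors which are hypercyclic along $B$. We obtain the following statement, in which nothing is assumed about $(T_n)$.

\begin{corollary}
Let $X$ be a Fr\'echet--Montel space with a continuous norm. Then $(T_n)$ possesses hereditarily hypercyclic subspaces along some set if and only if its restriction to some subspace of $X$ satisfies Criterion $M_0$ along some set.
\end{corollary}

On Hilbert space, Criterion $M_0$ can fail in a strong sense.

\begin{theorem}\label{thm:noM0}
There is a sequence $(T_n)\subset L(\ell_2,Y_*)$ which satisfies the Hypercyclicity Criterion along $\N$, possesses hereditarily hypercyclic subspaces along $\N$, and satisfies $\|T_n|_M\|\to\infty$ for every subspace $M$. In particular, no subsequence of $(T_n)$ is pointwise bounded on a subspace.
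\end{theorem}

\begin{proof}
Let $H\cong\ell_2$ have an orthonormal basis $(e_F)$ indexed by the finite subsets of $\N$. Let $s_i$, $i\in I_k$, be the seminorms on $H$ given by Lemma~\ref{lem:OS} for $k$, indexed by consecutive intervals $I_k$. For $1\le i\le n$, let $Q_{n,i}$ be the coordinate projection onto the sets $F$ whose $i$-th smallest element is $n$. Let $Q_{n,0}$ be the coordinate projection onto the sets not containing $n$. Apply Lemma~\ref{lem:realize} to
\[\sigma_n(x)=n\|Q_{n,0}x\|+\sum_{i=1}^ns_i(Q_{n,i}x).\]

Let $B=\{b_1<b_2<\cdots\}$, and let $M_B$ be the closed span of the vectors $e_{\{b_1,\dots,b_m\}}$, $m\ge1$. On the closed span of those with $m\ge i$ we have $\sigma_{b_i}=s_i$. So $\{b_i:i\in I_k\}$ is a $(\|\cdot\|,3\|\cdot\|)$-block for $M_B$ for every $k$. Proposition~\ref{prop:crit} with $D=\{0\}$ gives condition (a) for $B$. By Theorem~\ref{thm:main}, $(T_n)$ possesses hereditarily hypercyclic subspaces along $\N$.

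Now suppose that $\|T_n|_M\|\le C/3$ for some subspace $M$ and all $n$ in some set $B$. We may assume that $\min B>C^2$. Choose an orthonormal sequence $(u_m)\subset M$ such that $u_m\in G_1\cap\dots\cap G_m$ and $u_m\perp Q_{n,i}u_l$ for $l<m$ and $0\le i\le n\le m$. Passing to a subsequence, we may assume that all the limits $\theta_{n,i}=\lim_m\|Q_{n,i}u_m\|$ exist.

Fix $n\in B$. We have $\sigma_n\le C\|\cdot\|$ on a tail of the closed span of $(u_m)$, so
\[\sum_{i=0}^n\theta_{n,i}^2=1\quad\text{and}\quad n\theta_{n,0}+\sum_{i=1}^n\theta_{n,i}\le C.\]
Hence $\theta_{n,i}\ge1/C$ for some $i=i(n)$, and $i\ge1$ because $n>C^2$. For large $m$ the vectors $Q_{n,i}u_m$ are pairwise orthogonal, so $\|Q_{n,i}x\|\ge\|x\|/(2C)$ on a further tail. The image of this tail under $Q_{n,i}$ is a subspace. If $i\in I_k$, Lemma~\ref{lem:OS} therefore gives a non-zero $x$ in the tail with
\[C\|x\|\ge s_i(Q_{n,i}x)\ge4^k\|Q_{n,i}x\|\ge\frac{4^k}{2C}\|x\|.\]
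So $i(n)$ is bounded, and there is $i\ge1$ with $\theta_{n,i}\ge1/C$ for infinitely many $n$. But for this fixed $i$ the projections $Q_{n,i}$, $n\ge i$, are mutually orthogonal, so $\sum_n\theta_{n,i}^2\le1$. This is a contradiction. The last statement follows from the Banach--Steinhaus theorem.
\end{proof}

To sum up, hereditarily hypercyclic subspaces can be characterized with no assumption on the space or on the sequence, and Theorems~\ref{thm:single} and~\ref{thm:noM0} show that in general one can neither drop the quantifier over subsequences nor pass to Criterion $M_0$. We do not know what should replace \eqref{eq:nonesc} for a single sequence when $X$ fails condition (1) of Theorem~\ref{thm:single}. Our counterexamples are not sequences of iterates, so they do not decide the question on weakly mixing operators raised at the end of \cite{Menet15}.

\begin{thebibliography}{99}

\bibitem{Barbosa} A.~Barbosa, \emph{On the criterion for hypercyclic subspaces}, preprint (2026), arXiv:2612.05891.

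\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol.~1}, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{Bernal} L.~Bernal-Gonz\'alez, \emph{Hypercyclic subspaces in Fr\'echet spaces}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1955--1961.

\bibitem{BG} L.~Bernal-Gonz\'alez and K.-G.~Grosse-Erdmann, \emph{The Hypercyclicity Criterion for sequences of operators}, Studia Math. \textbf{157} (2003), 17--32.

\bibitem{BPR} C.~Bessaga, A.~Pe\l czy\'nski and S.~Rolewicz, \emph{On diametral approximative dimension and linear homogeneity of $F$-spaces}, Bull. Acad. Polon. Sci. \textbf{9} (1961), 677--683.

\bibitem{BMP} J.~Bonet, F.~Mart\'inez-Gim\'enez and A.~Peris, \emph{Universal and chaotic multipliers on spaces of operators}, J. Math. Anal. Appl. \textbf{297} (2004), 599--611.

\bibitem{GLM} M.~Gonz\'alez, F.~Le\'on-Saavedra and A.~Montes-Rodr\'iguez, \emph{Semi-Fredholm theory: hypercyclic and supercyclic subspaces}, Proc. London Math. Soc. (3) \textbf{81} (2000), 169--189.

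\bibitem{GP} K.-G.~Grosse-Erdmann and A.~Peris, \emph{Linear chaos}, Springer, London, 2011.

\bibitem{James} R.~C.~James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. (2) \textbf{80} (1964), 542--550.

\bibitem{LM} F.~Le\'on-Saavedra and V.~M\"uller, \emph{Hypercyclic sequences of operators}, Studia Math. \textbf{175} (2006), 1--18.

\bibitem{Lopez} A.~L\'opez-Mart\'inez, \emph{Recurrent subspaces in Banach spaces}, Int. Math. Res. Not. IMRN (2024), no.~11, 9067--9087.

\bibitem{Menet13} Q.~Menet, \emph{Hypercyclic subspaces on Fr\'echet spaces without continuous norm}, Integral Equations Operator Theory \textbf{77} (2013), 489--520; section numbers refer to arXiv:1302.6447.

\bibitem{Menet14} Q.~Menet, \emph{Hypercyclic subspaces and weighted shifts}, Adv. Math. \textbf{255} (2014), 305--337.

\bibitem{Menet15} Q.~Menet, \emph{Hereditarily hypercyclic subspaces}, J. Operator Theory \textbf{73} (2015), 385--405; arXiv:1312.5876.

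\bibitem{Montes} A.~Montes-Rodr\'iguez, \emph{Banach spaces of hypercyclic vectors}, Michigan Math. J. \textbf{43} (1996), 419--436.

\bibitem{OS} E.~Odell and Th.~Schlumprecht, \emph{The distortion problem}, Acta Math. \textbf{173} (1994), 259--281.

\bibitem{Petersson} H.~Petersson, \emph{Hypercyclic subspaces for Fr\'echet space operators}, J. Math. Anal. Appl. \textbf{319} (2006), 764--782.

\bibitem{Silver} J.~Silver, \emph{Every analytic set is Ramsey}, J. Symbolic Logic \textbf{35} (1970), 60--64.

\end{thebibliography}

\end{document}
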